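\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\setlist{topsep=0.35em,itemsep=0.2em,leftmargin=*}

\newcommand{\mc}{\mathcal}
\newcommand{\pfn}{\mathsf{p}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Finite-rank factorization of the $\mc N=4$ index:\\ the equal-charge high-spin tail for every $U(N)$}
\author{Claude}
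\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tierz recently factorized the equal-charge projection of the large-$N$ $\mc N=4$ index, and found nonzero $U(3)$ coefficients beyond the black-hole bound at charges where the large-$N$ coefficient is zero. We extend both results to every rank. With scalar fugacities $a,b,c$ and angular fugacities $q$ and $\bar q=abc/q$, we prove that
\[
 \mc I_N=(q;q)_\infty\;{\rm PE}\!\left[\frac1{1-q}\left(1-\frac{(1-a^N)(1-b^N)(1-c^N)}{1-\bar q^{\,N}}\right)\right]\mc R_N ,
\]
where every coefficient of $\mc R_N$ in $a,b,c$ is a Laurent polynomial in $q$, and we evaluate $\mc R_N$ at $q=1$. This classifies all the equal-charge lines $j=6J_R+6k$. The line agrees with its large-$N$ limit exactly when $3k<N$, and its coefficients are bounded exactly when $k<N$. For $k\ge N$ we find the large-spin asymptotics, with explicit exponent, amplitude and oscillating factor. On each such line a set of spins of density one carries a nonzero coefficient that is beyond the black-hole bound and below the large-$N$ onset, and the depth below onset is unbounded. We also prove that the $M$-giant sector of the matrix model vanishes unless $MN\le3k$.
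\end{abstract}

\section{Introduction}
\label{sec:intro}

The superconformal index~\cite{KMMR,Romelsberger} counts the $\frac1{16}$-BPS states of $\mc N=4$ $U(N)$ Yang--Mills theory with signs, and its growth accounts for the entropy of supersymmetric AdS$_5$ black holes~\cite{CCMM,CKKN,BM}. At a given value of the energy grading $j$, these black holes exist only up to a spin $J_R^{\rm BH}(j)$, whereas the gauge theory allows all $|J_R|\le j/6$. Series expansions at low rank show a tail of nonzero coefficients between the two bounds~\cite{DPZ}, in a range where grey galaxies are expected to matter at large $N$~\cite{grey}.

Tierz~\cite{Tierz} asked whether this tail persists in the sector $Q_1=Q_2=Q_3$ of the three $R$-charges. Write $d_N^{\rm eqQ}(j,J_R)$ for the coefficients in that sector. His main theorem is the large-$N$ factorization
\begin{equation}
 \sum_{j,J_R}d_\infty^{\rm eqQ}(j,J_R)\,x^jp^{2J_R}
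 =(q;q)_\infty(\bar q;\bar q)_\infty\sum_{n\ge0}\pfn(n)^3(q\bar q)^n,
 \qquad q=px^3,\quad \bar q=x^3/p,
 \label{eq:tierz}
\end{equation}
where $\pfn$ is the partition function and $(y;q)_\infty=\prod_{n\ge0}(1-yq^n)$. It implies that $d_\infty^{\rm eqQ}(j,J_R)=0$ below an explicit onset energy $j^*(J_R)$. We call $(j,J_R)$ a \emph{tail point} of rank $N$ if
\begin{equation}
 J_R>J_R^{\rm BH}(j),\qquad j<j^*(J_R),\qquad d_N^{\rm eqQ}(j,J_R)\ne0 .
 \label{eq:tail}
\end{equation}
In~\cite{Tierz} the lines $j=6J_R$ and, for $N\ge3$, $j=6J_R+6$ are solved, and sixteen tail points of rank three are tabulated. The deepest, $(87,\frac{27}2)$, has $j^*-j=1554$. For $N\ge4$ both solved lines coincide with their large-$N$ limits, so they contain no tail points.

\medskip\noindent\textit{Relation to exact finite-$N$ formulae.}
That the boundary line $j=6J_R$ does not depend on $N$ goes back to Nakayama~\cite{Nakayama}; proofs from the $q$-Dyson identity are given in~\cite{EJM,Tierz}. Hatsuda~\cite{Hatsuda} evaluated the index as a sum over partitions when $\bar q$ and one scalar fugacity vanish. That slice meets the equal-charge sector only on the boundary line. Ren and Huang~\cite{RH} extended his method to an order-by-order expansion in $\bar q$. The giant-graviton expansion of Murthy~\cite{Murthy} and Liu and Rajappa~\cite{LR} is also exact. Their bounds on its sectors are in terms of the total energy, and so give no restriction as $J_R\to\infty$.

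\paragraph{Main question.}
For $J_R\ge0$ the equal-charge index is supported on the lines
\[
 j=3P+6k,\qquad P=2J_R,\qquad k=0,1,2,\dots
\]
How do the coefficients behave along the $k$-th line, for arbitrary $k$ and $N$?

We answer this through a factorization of the fully refined index at finite rank, Theorem~\ref{thm:factor}. It places all the singularities at $|q|=1$ in one explicit product. Three regimes result (Theorems~\ref{thm:bounded} and~\ref{thm:growth}).
\begin{itemize}
\item \textbf{Stable lines, $3k<N$.} The coefficients equal their large-$N$ values at every spin.
\item \textbf{Sparse lines, $N/3\le k<N$.} The coefficients are bounded and are supported near the pentagonal numbers. They differ from their large-$N$ values infinitely often.
\item \textbf{Growing lines, $k\ge N$.} As $P\to\infty$,
\[
 d_N^{\rm eqQ}(3P+6k,P/2)=C_{N,k}\Bigl(\frac P6\Bigr)^{(\nu-1)/2}B_\nu\bigl(\sqrt{24P}\bigr)+O\bigl(P^{(\nu-2)/2}\bigr).
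\]
Here $\nu=3\lfloor k/N\rfloor$, lowered by one if $N\ge3$ and $k\equiv1\pmod N$. The constant $C_{N,k}>0$ and the periodic function $B_\nu$ are explicit.
\end{itemize}
It follows that at every rank almost every point of every growing line is a tail point, and that the depth $j^*-j$ reaches order $J_R^2$ (Corollary~\ref{cor:tail}). We also bound the wrapping number on each line (Proposition~\ref{prop:wrapping}). In particular every sector with $M\ge2$ vanishes at $(87,\frac{27}2)$ for $N=3$, which was left open in~\cite[Section~5.2]{Tierz}.

\paragraph{Scope of the claims.}
All results are proved analytically; the few numerical values used for comparison are quoted from~\cite{Tierz}. There are three limitations.
\begin{enumerate}[label=(\alph*)]
\item The statements concern signed index coefficients.
\item The asymptotics hold at fixed $N$ and $k$, and implied constants depend on both.
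\item Among the sparse lines, we prove the existence of tail points only on the first, and only for $N=3$ or $N\ge5$.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:factor} proves the factorization. Section~\ref{sec:bounded} treats the lines $k<N$ and the giant-graviton sectors. Section~\ref{sec:growing} treats the lines $k\ge N$ and the group $SU(N)$. Section~\ref{sec:discussion} lists what remains open. Two analytic lemmas are proved in the appendices.

\section{Factorization of the finite-rank index}
\label{sec:factor}

This section rewrites the index as an expansion about the boundary $j=6J_R$ and proves the factorization. The expansion is the one used in~\cite[Proposition~2.6]{Tierz} for $k=1$; here we control it to all orders.

\subsection{Expansion about the kinematic boundary}

Let $y_1,y_2$ be the fugacities for $Q_1-Q_3$ and $Q_2-Q_3$, and put $a=y_1x^2$, $b=y_2x^2$, $c=x^2/(y_1y_2)$, so that $abc=q\bar q$. The refined index is~\cite{KMMR}
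\begin{equation}
 \mc I_N=\int_{U(N)}\!dU\,\exp\sum_{m\ge1}\frac{f_m}{m}S_m,
 \qquad S_m=|\operatorname{tr}U^m|^2,
 \qquad f=1-\frac{(1-a)(1-b)(1-c)}{(1-q)(1-\bar q)} .
 \label{eq:index}
\end{equation}
We take $a,b,c,q$ as independent variables and define
\begin{equation}
 g=1-\frac{(1-a)(1-b)(1-c)}{1-abc/q},\qquad \psi=\frac1{1-g},\qquad\text{so that}\quad f=\frac{g-q}{1-q}.
 \label{eq:g}
\end{equation}
A subscript $m$ on $f$, $g$ or $\psi$ means that all four variables are raised to the $m$-th power. The \emph{defect} of a monomial is its total degree in $a,b,c$, which equals $(j-6J_R)/2$. The series $g$ lies in $\Z[q^{-1}][[a,b,c]]$, and equals $a+b+c$ up to terms of defect at least two.

The equal-charge monomials are $(abc)^kq^P=x^{3P+6k}p^P$. We define $R_{N,k}(q)$ by
\begin{equation}
 [(abc)^k]\,\mc I_N=\sum_{P\ge-k}d_N^{\rm eqQ}(3P+6k,P/2)\,q^P=(q;q)_\infty\,R_{N,k}(q).
 \label{eq:Rdef}
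\end{equation}
Write $(q;q)_\infty=\sum_nE(n)q^n$. By Euler's theorem $E(n)=\pm1$ on the set $\mc P=\{r(3r-1)/2:r\in\Z\}$ and $E(n)=0$ elsewhere. The gaps of $\mc P$ tend to infinity. The large-$N$ index $\mc I_\infty=\prod_m(1-f_m)^{-1}$ and its projection~\eqref{eq:tierz} become
\begin{equation}
 \mc I_\infty=(q;q)_\infty\prod_{m\ge1}\psi_m,\qquad
 R_{\infty,k}=\sum_{n=0}^kE(n)\,\pfn(k-n)^3q^{-n}.
 \label{eq:Rinf}
\end{equation}
The onset energy is $j^*(P/2)=3P+6\min\{n\in\mc P:P+n\in\mc P\}$.

Let $z_1,\dots,z_N$ be the eigenvalues of $U$. Moving the term $-q/(1-q)$ of $f$ into the measure gives
\begin{equation}
 \mc I_N=(q;q)_\infty\Bigl\langle\exp\sum_{m\ge1}\frac{g_mS_m}{m(1-q^m)}\Bigr\rangle,
 \qquad
 W_q(z)=\frac{(q;q)_\infty^{N-1}}{N!}\prod_{\alpha\ne\beta}(z_\alpha/z_\beta;q)_\infty ,
 \label{eq:average}
\end{equation}
where $\langle F\rangle$ is the average of $FW_q$ over the torus $|z_\alpha|=1$. Macdonald's identity of type $A_{N-1}$~\cite{Macdonald} states that
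\begin{equation}
 W_q=\frac1{N!}\prod_{\alpha<\beta}\Bigl(1-\frac{z_\alpha}{z_\beta}\Bigr)
 \sum_{\gamma}\sum_{\sigma\in\mathfrak S_N}\operatorname{sgn}(\sigma)\,
 q^{N|\gamma|^2/2+\rho\cdot\gamma}\,z^{\sigma(\rho+N\gamma)-\rho},
 \label{eq:macdonald}
\end{equation}
where $\rho_\alpha=(N+1)/2-\alpha$ and $\gamma$ runs over the vectors of $\Z^N$ with sum zero. Only finitely many $\gamma$ contribute to a given monomial in $z$, and only $\gamma=0$ contributes to the constant term. Hence $\langle1\rangle=1$, and $\langle F\rangle$ is a polynomial in $q$ for every Laurent polynomial $F(z)$. The same identity was applied to indices of pure super Yang--Mills theories in~\cite{Lu}.

\subsection{The finite-rank factorization theorem}

By the last observation, each coefficient of $\mc I_N/(q;q)_\infty$ in $a,b,c$ is a rational function of $q$. The theorem identifies its poles at roots of unity.

\begin{theorem}[Finite-rank factorization]
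\label{thm:factor}
For every $N\ge1$,
\begin{equation}
 \mc I_N=(q;q)_\infty\,\mc K_N\,\mc R_N,\qquad
 \mc K_N={\rm PE}\Bigl[\frac{g_N}{1-q}\Bigr]=\exp\sum_{n\ge1}\frac{g_{Nn}}{n(1-q^n)},
 \label{eq:factor}
\end{equation}
with $\mc R_N\in\Z[q,q^{-1}][[a,b,c]]$. At $q=1$,
\begin{equation}
 \mc R_N=\exp\Bigl(\frac{N-1}2\sum_{n\ge1}\frac{g_{Nn}}n\Bigr)\prod_{s=1}^{N-1}H_s^{-1/2},
 \qquad H_s=1-\Gamma_s-\Gamma_{N-s}+2\Gamma_0,
 \label{eq:value}
\end{equation}
where $\Gamma_s$ is the sum of the $g_m$ over $m\ge1$ with $m\equiv s\pmod N$.
\end{theorem}

The proof uses the concentration of $W_q$ near equally spaced eigenvalues. For $q\to1$ this is suggested by work of Kostant and Fegan~\cite{Kostant,Fegan}, who interpret~\eqref{eq:macdonald} through characters and the heat kernel at that configuration. Equally spaced holonomies also occur among the large-$N$ saddles of~\cite{CBM}. We need an estimate at every root of unity.

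Up to a permutation and a common phase, every point of the torus has the form
\begin{equation}
 z_\alpha=e^{i\theta_\alpha},\qquad \theta_\alpha=\frac{2\pi\alpha}N+\xi_\alpha,\qquad
 \sum_\alpha\xi_\alpha=0,\qquad \theta_1\le\dots\le\theta_N\le\theta_1+2\pi .
 \label{eq:simplex}
\end{equation}
These $\xi$ fill a simplex of dimension $N-1$ with the origin in its interior. The torus average of a function invariant under permutations and common phases is its Lebesgue average over the simplex. Put
\[
 V(z)=\sum_{m\ge1}\frac{S_m(z)}{m^2}-\frac{\pi^2}6,\qquad z^\ell=(z_1^\ell,\dots,z_N^\ell).
\]

\begin{lemma}[Gaussian bound]
\label{lem:weight}
Let $N\ge2$.
\begin{enumerate}[label=(\roman*)]
\item In the coordinates~\eqref{eq:simplex}, $V=\frac N2|\xi|^2$. Moreover $|S_m-N^2\one_{N|m}|\le2m^2V$ for all $m\ge1$.
\item Let $\omega$ be a primitive $\ell$-th root of unity and $q=\omega e^{-\eps}$. There is a constant $C$ such that, for all $z$ on the torus and $0<\eps<\frac12$,
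\[
 |W_q(z)|\le C\,\eps^{-(N-1)/2}\exp\Bigl(-\frac{V(z^\ell)}{2\ell^2\eps}\Bigr).
\]
\item If $q=e^{-\eps}$ and $\xi=\sqrt\eps\,\eta$ with $\eta$ fixed, then $\eps^{(N-1)/2}W_q\to C'e^{-N|\eta|^2/2}$ as $\eps\to0$, with $C'$ independent of $\eta$.
\end{enumerate}
\end{lemma}

\noindent The lemma is proved in Appendix~\ref{app:weight}.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For $N=1$ we have $S_m=1$ and $\mc R_1=1$. Let $N\ge2$ and define $\mc R_N$ by~\eqref{eq:factor}. Its coefficients are integers, because this is true of $\mc I_N$, $(q;q)_\infty^{-1}$ and $\mc K_N^{-1}$. Fix $L$, take independent complex variables $t_1,\dots,t_L$, and set
\[
 \Phi(q;t)=\Bigl\langle\exp\sum_{m\le L}t_mT_m\Bigr\rangle,\qquad
 T_m=\frac{S_m}{m(1-q^m)}-\one_{N|m}\,\frac{N}{m(1-q^{m/N})}.
\]
By~\eqref{eq:average}, $\mc R_N$ agrees with $\Phi(q;g_1,\dots,g_L)$ through defect $L$. By~\eqref{eq:macdonald}, each Taylor coefficient of $\Phi$ in $t$ is a rational function of $q$ whose finite poles can only be roots of unity. We show that there are none.

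\smallskip\noindent\textit{Absence of poles.}
Let $q=\omega e^{-\eps}$ as in Lemma~\ref{lem:weight}(ii). If $\ell\nmid m$, then $T_m$ stays bounded as $\eps\to0$. If $m=\ell m'$, the second term of $T_m$ is singular exactly when $N\mid m'$, and
\[
 T_m=\frac{S_{m'}(z^\ell)-N^2\one_{N|m'}}{m^2\eps}+O(1)
\]
uniformly in $z$. In both cases Lemma~\ref{lem:weight}(i) gives $|T_m|\le2V(z^\ell)/(\ell^2\eps)+O(1)$. On the polydisc $|t_m|\le1/(8L)$ we therefore have
\begin{equation}
 \Bigl|W_q\exp\sum_{m\le L}t_mT_m\Bigr|\le C''\eps^{-(N-1)/2}\exp\Bigl(-\frac{V(z^\ell)}{4\ell^2\eps}\Bigr).
 \label{eq:dominate}
\end{equation}
The map $z\mapsto z^\ell$ preserves the measure of the torus, and $V=\frac N2|\xi|^2$. Hence the average of the right side is bounded as $\eps\to0$. By Cauchy's estimate, every Taylor coefficient of $\Phi$ stays bounded as $q\to\omega$ radially, so it has no pole at $\omega$. The Taylor coefficients are thus polynomials in $q$. Substituting $t_m=g_m$ proves the first assertion.

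\smallskip\noindent\textit{The value at $q=1$.}
Put $q=e^{-\eps}$, $\xi=\sqrt\eps\,\eta$ and $\hat\eta_s=\sum_\alpha\eta_\alpha e^{2\pi i\alpha s/N}$. Then $\hat\eta_0=0$, $\hat\eta_{N-s}=\overline{\hat\eta_s}$ and $\sum_{s=1}^{N-1}|\hat\eta_s|^2=N|\eta|^2$. Taylor expansion gives
\[
 S_m=m^2\eps|\hat\eta_m|^2+o(\eps)\quad(N\nmid m),\qquad
 S_m=N^2-m^2\eps N|\eta|^2+o(\eps)\quad(N\mid m).
\]
Since $(1-q^m)^{-1}=(m\eps)^{-1}+\frac12+O(\eps)$, it follows that
\[
 T_m\to|\hat\eta_m|^2\quad(N\nmid m),\qquad T_{Nn}\to\frac{N-1}{2n}-N|\eta|^2 .
\]
Lemma~\ref{lem:weight}(iii) and dominated convergence, justified by~\eqref{eq:dominate}, now give
\[
 \Phi(q;t)\longrightarrow{\rm const}\cdot\exp\Bigl(\frac{N-1}2\sum_n\frac{t_{Nn}}n\Bigr)
 \int d\eta\,\exp\Bigl(-\frac12\sum_{s=1}^{N-1}H_s|\hat\eta_s|^2\Bigr),
\]
where $H_s=H_{N-s}$ is formed from the $t_m$. Each pair $\{s,N-s\}$ with $s\ne N/2$ is one complex integration variable, and $s=N/2$ is one real variable. The integral is therefore proportional to $\prod_sH_s^{-1/2}$, and $\Phi(q;0)=1$ fixes the constant. The convergence is bounded on the polydisc, so the Taylor coefficients converge as well. This proves~\eqref{eq:value}.
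\end{proof}

\begin{remark}[The half-index]
\label{rem:half}
For $b=c=0$ one has $g_m=a^m$, $\mc K_N=1/(a^N;q)_\infty$ and $H_s=(1-a^s)(1-a^{N-s})/(1-a^N)$. Formula~\eqref{eq:value} gives $\prod_{s=1}^{N-1}(1-a^s)^{-1}$. This agrees with the known half-index, recorded in~\cite{Hatsuda}, for which $\mc R_N$ equals this product at all $q$.
\end{remark}

\subsection{A positive form}

Several nonvanishing statements below rest on the expansion
\begin{equation}
 \psi\big|_{q=1}=\frac{1-abc}{(1-a)(1-b)(1-c)}=\sum_{\min(n_1,n_2,n_3)=0}a^{n_1}b^{n_2}c^{n_3},
 \label{eq:psi}
\end{equation}
which has no negative coefficients.

\begin{corollary}[Lines with $k<N$]
\label{cor:positive}
If $0\le k<N$, then $R_{N,k}=[(abc)^k]\,\mc R_N$ is a Laurent polynomial, and
\begin{equation}
 R_{N,k}(1)=[(abc)^k]\prod_{s=1}^{N-1}\frac{\psi_s}{\sqrt{1-(\psi_s-1)(\psi_{N-s}-1)}}\,\bigg|_{q=1}.
 \label{eq:positive}
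\end{equation}
\end{corollary}

\begin{proof}
Work modulo $(a^N,b^N,c^N)$, where $g_m=0$ for $m\ge N$. Then $\mc K_N=1$, the exponential in~\eqref{eq:value} is $1$, and
\[
 H_s=1-g_s-g_{N-s}=\frac{1-(\psi_s-1)(\psi_{N-s}-1)}{\psi_s\psi_{N-s}}.\qedhere
\]
\end{proof}

\section{Lines with bounded coefficients}
\label{sec:bounded}

This section finds the exact rank at which each line stabilizes. The main tool is a bound on the giant-graviton sectors that does not depend on the spin.

\subsection{A bound on the wrapping number}

The matrix-model expansion of~\cite{Murthy,LR} is $\mc I_N=\mc I_\infty\bigl(1+\sum_{M\ge1}\mc G_N^{(M)}\bigr)$. As in~\cite{Tierz}, let $h_{N,M}^{\rm eqQ}(j,J_R)$ denote the equal-charge coefficients of $\mc I_\infty\mc G_N^{(M)}$. We use two facts about the series
\[
 \mc E_M=\exp\Bigl[-\sum_{m\ge1}\frac1m\,\frac{f_m}{1-f_m}\sum_{\alpha,\beta=1}^M(z_\alpha^m-w_\alpha^m)(z_\beta^{-m}-w_\beta^{-m})\Bigr]
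\]
in $2M$ auxiliary variables. First, $\mc G_N^{(M)}$ is a sum, with numerical weights, of coefficients of $\mc E_M$ at monomials whose total degree in the $z_\alpha$ is at least $M(N+M)$~\cite[eqs.~(2.54), (2.57), (2.58)]{LR}. Second, with $\zeta=w_1/z_1$,
\begin{equation}
 \mc G_N^{(1)}=[\zeta^{-N}]\,\frac{-\zeta}{(1-\zeta)^2}\,\mc E_1 ,
 \label{eq:onegiant}
\end{equation}
where the prefactor is expanded about $\zeta=0$~\cite[eq.~(2.15)]{LR}.

\begin{proposition}[Wrapping bound]
\label{prop:wrapping}
Every monomial of $\mc G_N^{(M)}$ has defect at least $MN$. Hence $h_{N,M}^{\rm eqQ}(3P+6k,P/2)=0$ for all $P$ whenever $MN>3k$.
\end{proposition}

\begin{proof}
By~\eqref{eq:g}, $f/(1-f)=-q+(1-q)(\psi-1)$. This splits $\mc E_M$ into two factors. The first is
\begin{equation}
 \prod_{\alpha,\beta=1}^M\frac{(1-qz_\alpha/w_\beta)(1-qw_\alpha/z_\beta)}{(1-qz_\alpha/z_\beta)(1-qw_\alpha/w_\beta)} .
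 \label{eq:E0}
\end{equation}
Its monomials have total $z$-degree at most $M^2$, because only the $M^2$ linear factors $1-qz_\alpha/w_\beta$ raise that degree. In the exponent of the second factor, the $m$-th term has $z$-degree at most $m$ and defect at least $m$. So each monomial of the second factor has defect at least its $z$-degree. To reach total degree $M(N+M)$, this degree must be at least $MN$.
\end{proof}

The point $(87,\frac{27}2)$ has $k=1$, so $h_{3,M}^{\rm eqQ}(87,\frac{27}2)=0$ for each $M\ge2$. The bound can be attained with two giants: the value $h_{3,2}^{\rm eqQ}(24,2)=5$ reported in~\cite{Tierz} has $MN=3k=6$.

\subsection{The stabilization threshold}

\begin{theorem}[Stable and sparse lines]
\label{thm:bounded}
Let $0\le k<N$, and consider the line $j=3P+6k$.
\begin{enumerate}[label=(\roman*)]
\item The coefficient $d_N^{\rm eqQ}$ is bounded, and vanishes unless $P$ is within a bounded distance of $\mc P$.
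\item If $3k<N$, then $d_N^{\rm eqQ}=d_\infty^{\rm eqQ}$ for all $P$.
\item If $3k\ge N$, then $d_N^{\rm eqQ}\ne d_\infty^{\rm eqQ}$ for infinitely many $P$.
\item If $3k=N$, then $d_N^{\rm eqQ}-d_\infty^{\rm eqQ}=E(P-1)-E(P-2)$.
\end{enumerate}
\end{theorem}

\noindent The case $k=1$ of (ii) and (iv) is~\cite[Proposition~2.6]{Tierz}.

\begin{proof}
Part (i) follows from Corollary~\ref{cor:positive} and Euler's theorem, and (ii) from Proposition~\ref{prop:wrapping}. For (iii), put $\Lambda=R_{N,k}-R_{\infty,k}$. This is a Laurent polynomial and the gaps of $\mc P$ tend to infinity, so it suffices to show that $\Lambda\ne0$.

Suppose first that $N\le2k$. By~\eqref{eq:Rinf} and~\eqref{eq:positive},
\[
 \Lambda(1)=[(abc)^k]\ \prod_{s=1}^{N-1}\psi_s\cdot\Bigl(\prod_{s=1}^{N-1}\bigl(1-(\psi_s-1)(\psi_{N-s}-1)\bigr)^{-1/2}-1\Bigr)\Big|_{q=1}.
\]
All contributions are nonnegative by~\eqref{eq:psi}. One is positive: take $a^k$ from $\psi_k-1$, $b^{N-k}$ from $\psi_{N-k}-1$, and $b^{2k-N}c^k$ from $\psi_1$. Thus $\Lambda(1)>0$.

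Now suppose that $2k<N\le3k$. Only $M=1$ contributes, so $\Lambda=[(abc)^k]\,\mc G_N^{(1)}\prod_m\psi_m$. For $M=1$ the factor~\eqref{eq:E0} satisfies
\[
 \frac{-\zeta}{(1-\zeta)^2}\cdot\frac{(1-q\zeta)(1-q/\zeta)}{(1-q)^2}=\frac q{(1-q)^2}-\frac\zeta{(1-\zeta)^2}.
\]
Equation~\eqref{eq:onegiant} therefore becomes
\begin{equation}
 \mc G_N^{(1)}=\frac{q\,e_N}{(1-q)^2}-\sum_{n\ge1}n\,e_{N+n},\qquad
 e_n=[\zeta^{-n}]\exp\sum_{m\ge1}\frac{1-q^m}m(\psi_m-1)(\zeta^m+\zeta^{-m}-2).
 \label{eq:en}
\end{equation}
Work modulo $(a^{k+1},b^{k+1},c^{k+1})$, so that only the terms $m\le k$ of the exponent remain. Each of them vanishes at $q=1$, and at least three are needed to reach $\zeta^{-n}$ with $n\ge N>2k$. If exactly three are used, all three must supply a negative power of $\zeta$. Hence
\[
 \lim_{q\to1}\frac{\Lambda}{1-q}=\frac16\,[(abc)^k]\ \prod_{m\ge1}\psi_m\sum_{\substack{m_1+m_2+m_3=N\\ m_i\ge1}}\ \prod_{i=1}^3(\psi_{m_i}-1)\Big|_{q=1}.
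\]
Again all contributions are nonnegative. The choice $(m_1,m_2,m_3)=(k,k,N-2k)$ supplies $a^kb^kc^{N-2k}$, and $\psi_1$ supplies $c^{3k-N}$. So the limit is positive, and $\Lambda$ has a simple zero at $q=1$. This completes (iii).

If $N=3k$, the monomial $(abc)^k$ has the least defect allowed. Only $e_N$ contributes, and only through the terms $(1-q^m)(a^m+b^m+c^m)\zeta^{-m}/m$ of the exponent. Their exponential is
\[
 \frac{(1-qa/\zeta)(1-qb/\zeta)(1-qc/\zeta)}{(1-a/\zeta)(1-b/\zeta)(1-c/\zeta)},
\]
in which $(abc)^k\zeta^{-3k}$ has coefficient $(1-q)^3$. Thus $\Lambda=q-q^2$, which is (iv).
\end{proof}

\section{Lines with growing coefficients}
\label{sec:growing}

For $k\ge N$ the factor $\mc K_N$ contributes poles. We find the dominant one and convert it into large-spin asymptotics.

\subsection{\texorpdfstring{The pole at $q=1$}{The pole at q=1}}

Write $k=Nu+v$ with $u\ge1$ and $0\le v<N$. Define
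\begin{equation}
 \bigl(\nu,\ u!^3\,C_{N,k}\bigr)=
 \begin{cases}
 \bigl(3u-1,\ 27u\bigr), & v=1,\ N=3,\\[2pt]
 \bigl(3u-1,\ 3u\,[\pfn(N+1)-\pfn(N)+2]-1\bigr), & v=1,\ N\ge4,\\[2pt]
 \bigl(3u,\ R_{N,v}(1)\bigr), & \text{otherwise},
 \end{cases}
 \label{eq:constants}
\end{equation}
with $R_{N,v}(1)$ given by~\eqref{eq:positive}. For example, $C_{N,Nu}=u!^{-3}$ at every rank.

\begin{proposition}[Dominant pole]
\label{prop:pole}
For $k\ge N$ we have $C_{N,k}>0$, and the rational function $R_{N,k}$ satisfies
\[
 R_{N,k}(q)\sim C_{N,k}\,(1-q)^{-\nu}\qquad(q\to1).
\]
Its other poles in $\mathbb C\setminus\{0\}$ are roots of unity and have order at most $\nu-1$.
\end{proposition}

\begin{proof}
The factor $\mc K_N$ is a series in $a^N,b^N,c^N$. Let $K_{\mathbf n}(q)$ be its coefficient at $a^{Nn_1}b^{Nn_2}c^{Nn_3}$, and put $|\mathbf n|=n_1+n_2+n_3$. The linear part of $\log\mc K_N$ in these variables is $(a^N+b^N+c^N)/(1-q)$. Every other term has degree at least two, and its poles away from $q=0$ are simple and lie at roots of unity. Therefore
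\begin{equation}
 K_{\mathbf n}\sim\frac{(1-q)^{-|\mathbf n|}}{n_1!\,n_2!\,n_3!}\qquad(q\to1),
 \label{eq:Kn}
\end{equation}
and at any other root of unity $K_{\mathbf n}$ has a pole of order at most $|\mathbf n|/2$. By Theorem~\ref{thm:factor},
\begin{equation}
 R_{N,k}=\sum_{0\le n_i\le u}K_{\mathbf n}\cdot[a^{k-Nn_1}b^{k-Nn_2}c^{k-Nn_3}]\,\mc R_N ,
 \label{eq:convolution}
\end{equation}
where the second factors are Laurent polynomials. The poles at roots of unity other than $1$ thus have order at most $\lfloor3u/2\rfloor\le3u-2\le\nu-1$.

Only $\mathbf n=(u,u,u)$ can give a pole of order $3u$ at $q=1$, and its coefficient is $R_{N,v}(1)/u!^3$. By~\eqref{eq:psi} and~\eqref{eq:positive}, $R_{N,v}(1)$ is a sum of nonnegative terms. It equals $1$ for $v=0$. For $2\le v<N$ it is positive, since $\psi_1$ contains $(ab)^v$ and $\psi_v$ contains $c^v$. For $v=1$ and $N=2$ it is positive, since $(\psi_1-1)^2$ contains $abc$. This proves the last case of~\eqref{eq:constants}.

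Let $v=1$ and $N\ge3$. By~\eqref{eq:Rinf} and Theorem~\ref{thm:bounded},
\[
 R_{N,1}=1-q^{-1}+\one_{N=3}\,(q-q^2)=-\one_{N\ge4}\,(1-q)+O\bigl((1-q)^2\bigr).
\]
The pole of order $3u$ is absent. The pole of order $3u-1$ comes from $(u,u,u)$ and the three permutations of $(u-1,u,u)$. By~\eqref{eq:Kn} and the symmetry in $a,b,c$, its coefficient is
\begin{equation}
 \frac{3u\,A_N-\one_{N\ge4}}{u!^3},\qquad A_N=[a^{N+1}bc]\,\mc R_N\big|_{q=1}.
 \label{eq:AN}
\end{equation}
To find $A_N$, evaluate~\eqref{eq:value} modulo $(b^2,c^2)$. There $g_m=a^m$ for $m\ge2$, and
\[
 g_1=a+(1-a)\delta,\qquad \delta=b+c-(1+a)bc .
\]
Compared with Remark~\ref{rem:half}, only $H_1$ and $H_{N-1}$ change. Each is multiplied by $1-\kappa\delta$, where
\[
 \kappa=\frac{1-a^N}{1-a^{N-1}}=1+(1-a)\lambda,\qquad \lambda=\frac{a^{N-1}}{1-a^{N-1}} .
\]
It follows that
\[
 [bc]\,\mc R_N\big|_{q=1}=\frac{2\kappa^2-(1+a)\kappa}{\prod_{s=1}^{N-1}(1-a^s)}
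 =\frac{1+(3-a)\lambda+2(1-a)\lambda^2}{\prod_{s=2}^{N-1}(1-a^s)} .
\]
For $N=3$ the three terms of the numerator contribute $1$, $6$ and $2$ to the coefficient of $a^4$, so $A_3=9$. For $N\ge4$ the first term counts the partitions of $N+1$ into parts between $2$ and $N-1$, of which there are $\pfn(N+1)-\pfn(N)-1$. The second contributes $3$ and the third nothing. So $A_N=\pfn(N+1)-\pfn(N)+2$. Inserting these values in~\eqref{eq:AN} gives the first two cases of~\eqref{eq:constants}, and both are positive.
\end{proof}

\subsection{The high-spin tail}

Let $B_1$ be the function of period $12$ that equals $1$ on $[1,5)$, equals $-1$ on $[7,11)$, and vanishes on the rest of $[0,12)$. Let $B_{s+1}$ be the periodic primitive of $B_s$ with mean zero. For $\nu\ge2$, $B_\nu$ is a continuous piecewise polynomial.

\begin{lemma}[Coefficient asymptotics]
\label{lem:transfer}
Let $\nu\ge2$, and let $R$ be a rational function with $R\sim C(1-q)^{-\nu}$ at $q=1$. Suppose that its other poles in $\mathbb C\setminus\{0\}$ are roots of unity and have order at most $\nu-1$. Then
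\[
 [q^P]\,(q;q)_\infty R(q)=C\Bigl(\frac P6\Bigr)^{(\nu-1)/2}B_\nu\bigl(\sqrt{24P}\bigr)+O\bigl(P^{(\nu-2)/2}\bigr).
\]
The zeros of $B_\nu$ are simple, and they are the points $3n$ with $n\equiv\nu+1\pmod2$.
\end{lemma}

\noindent The lemma is proved in Appendix~\ref{app:transfer}.

\begin{theorem}[Growing lines]
\label{thm:growth}
Let $k\ge N\ge1$, and let $\nu$ and $C_{N,k}>0$ be as in~\eqref{eq:constants}. As $P\to\infty$,
\begin{equation}
 d_N^{\rm eqQ}(3P+6k,P/2)=C_{N,k}\Bigl(\frac P6\Bigr)^{(\nu-1)/2}B_\nu\bigl(\sqrt{24P}\bigr)+O\bigl(P^{(\nu-2)/2}\bigr).
 \label{eq:growth}
\end{equation}
The coefficient can vanish only if $P$ is within a bounded distance of $3n^2/8$ for some integer $n\equiv\nu+1\pmod2$.
\end{theorem}

\begin{proof}
Formula~\eqref{eq:growth} follows from~\eqref{eq:Rdef}, Proposition~\ref{prop:pole} and Lemma~\ref{lem:transfer}. If the coefficient vanishes, then $B_\nu(\sqrt{24P})=O(P^{-1/2})$. Since $B_\nu$ is periodic with simple zeros, one of its zeros $3n$ satisfies $\sqrt{24P}-3n=O(P^{-1/2})$. Hence $24P-9n^2=O(1)$.
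\end{proof}

To compare with the black holes we need only the large-$j$ form of their bound. For $N=3$ it is~\cite{DPZ,Tierz}
\[
 J_R^{\rm BH}(j)=\frac16\sqrt{j^2+2j\bigl(9-2\sqrt{2j+9}\bigr)+18\bigl(3-\sqrt{2j+9}\bigr)}\,.
\]
The classical charges are proportional to $N^2$, so the bound at rank $N$ follows by rescaling $j$ and $J_R$ by $N^2/9$. Thus $j/6-J_R^{\rm BH}(j)\sim N\sqrt{2j}/9$. On the $k$-th line $j/6-J_R=k$ is constant, so all but finitely many of its points are beyond the bound.

\begin{corollary}[The tail at every rank]
\label{cor:tail}
Let $N\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $k\ge N$, then $(3P+6k,P/2)$ is a tail point for all but $O(\sqrt Y)$ of the integers $0\le P\le Y$.
\item Infinitely many of these tail points have depth $j^*-j\ge(P^2-1)/4-3P-6k$.
\item If $N=3$ or $N\ge5$, the line $k=\lceil N/3\rceil$ already contains infinitely many tail points, and no earlier line contains any.
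\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:growth}, the coefficient vanishes for $O(\sqrt Y)$ values $P\le Y$. The inequality $j<j^*$ can fail only if $[P,P+k]$ meets $\mc P$, which also happens for $O(\sqrt Y)$ values.

(ii) By~\cite[Proposition~3.2]{Tierz}, $j^*(P/2)=(9r^2+s^2-1)/4$ for some integers with $rs=2P$. If $P$ is prime, it divides $r$ or $s$, so $j^*\ge(P^2-1)/4$. The number of primes up to $Y$ grows faster than $\sqrt Y$, so by (i) infinitely many primes give tail points.

(iii) The earlier lines are stable and contain no tail points. The symmetry $p\leftrightarrow p^{-1}$ maps a point of the $k$-th line with $P<0$ to the earlier line $k+P$. Hence $\Lambda=R_{N,k}-R_{\infty,k}$ has no negative powers of $q$. For the stated ranks $2k<N\le3k$, so $\Lambda$ has a simple zero at $q=1$ by the proof of Theorem~\ref{thm:bounded}. Its degree $D$ is therefore positive. By~\eqref{eq:Rinf}, $D$ is also the top degree of $R_{N,k}$. Take $P=n+D$ with $n\in\mc P$ large. Then $d_N^{\rm eqQ}=E(n)\,[q^D]\Lambda\ne0$, and $[P,P+k]$ does not meet $\mc P$.
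\end{proof}

The order $P^2$ in (ii) is the largest possible, because $j^*(P/2)\le9P^2$ for all $P$~\cite[Proposition~3.2]{Tierz}.

\subsection{\texorpdfstring{The $SU(N)$ index}{The SU(N) index}}

The refined $SU(N)$ index is $\mc I_N/\mc I_1$. The Euler product cancels in this ratio, and the behaviour along the lines changes.

\begin{proposition}[$SU(N)$ lines]
\label{prop:su}
For $N\ge2$ and $k\ge1$, the equal-charge $SU(N)$ coefficient on the $k$-th line is a quasi-polynomial in $P$ for large $P$, and
\[
 d_{SU(N)}^{\rm eqQ}(3P+6k,P/2)=\frac{(-1)^kP^{3k-1}}{k!^3\,(3k-1)!}+O(P^{3k-2}).
\]
For $k=1$, $N\ge3$ and $P\ge3$ it equals $-\binom{P+2}2$.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:factor} gives $\mc I_N/\mc I_1=\mc K_1^{-1}\mc K_N\mc R_N$. The part of $\log(\mc K_1^{-1}\mc K_N)$ of defect one is $-(a+b+c)/(1-q)$. Every other term has defect at least two and at most simple poles at roots of unity. As in~\eqref{eq:Kn}, the coefficient of $(abc)^k$ is a rational function asymptotic to $(-1)^kk!^{-3}(1-q)^{-3k}$ at $q=1$. Its other nonzero poles are roots of unity and have order at most $\lfloor3k/2\rfloor\le3k-1$. Partial fractions give the first two statements.

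For the last, work modulo $(a^2,b^2,c^2)$. By Proposition~\ref{prop:wrapping} and Theorem~\ref{thm:bounded}(iv),
\[
 \frac{\mc I_N}{\mc I_1}=\frac{e^{-g/(1-q)}}{1-g}+\one_{N=3}\,(q-q^2)\,abc .
\]
The coefficients of $abc$ in $g$, $g^2$ and $g^3$ are $1-q^{-1}$, $-6$ and $6$. The coefficient of $abc$ in the first term is therefore $1-(1-q)^{-3}$.
\end{proof}

For $P=8$ and $P=27$ this gives $-45$ and $-406$, the $SU(3)$ values at $(30,4)$ and $(87,\frac{27}2)$ computed in~\cite[Table~4]{Tierz}. The proposition shows that these two values are the same for all $N\ge3$, so they are not finite-rank effects.

\section{Discussion and conclusions}
\label{sec:discussion}

Two thresholds govern the equal-charge index near the kinematic boundary. At $k=N/3$ the defect $3k$ first allows one giant graviton, and the index departs from its large-$N$ limit on a sparse set of spins. At $k=N$ the monomial $(abc)^k$ first contains $a^Nb^Nc^N$. The factor $\mc K_N$ then produces a pole at $q=1$, and almost every spin carries a tail point.

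The leading letters of $\mc K_N$ are $a^Nq^n$, $b^Nq^n$ and $c^Nq^n$ with $n\ge0$. They have the charges of the three scalar determinants and their derivatives along one direction. This suggests reading the growing tail as a gas of such operators, but we have not established that at the level of states. A simple pole of the free energy at large spin also appears in the study of thermal partition functions in~\cite{semi}. On the mathematical side, the form of~\eqref{eq:factor} resembles the admissible series of Kontsevich and Soibelman~\cite{KS}; the proof does not use their results.

Two questions remain open. One is whether every sparse line contains tail points. The other is to make~\eqref{eq:growth} uniform in $k$. The black-hole bound lies at $k\sim N\sqrt{2j}/9$, so a comparison with the grey-galaxy entropy of~\cite{grey} requires $k$ to grow with the spin.

\appendix

\section{The boundary weight near roots of unity}
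\label{app:weight}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
(i) From the definition of $V$,
\begin{equation}
 V(z)=\frac{(N-1)\pi^2}6+\sum_{\alpha\ne\beta}\Li_2(z_\alpha/z_\beta).
 \label{eq:VLi}
\end{equation}
For $0\le\theta\le2\pi$ one has $\Li_2(e^{i\theta})+\Li_2(e^{-i\theta})=\pi^2/3-\pi\theta+\theta^2/2$. Apply this to $\theta=\theta_\beta-\theta_\alpha$ with $\alpha<\beta$. It shows that $V$ is a quadratic polynomial in $\xi$ on the simplex, with quadratic part
\[
 \tfrac12\sum_{\alpha<\beta}(\xi_\beta-\xi_\alpha)^2=\tfrac N2|\xi|^2 .
\]
The coefficient of $\xi_\beta$ in the linear part is $-\pi(2\beta-N-1)+\frac{2\pi}N\sum_\alpha(\beta-\alpha)=0$. At $\xi=0$ we have $S_m=N^2\one_{N|m}$, so the constant term is zero as well.

If $N\nmid m$, then $\sum_\alpha z_\alpha^m$ vanishes at $\xi=0$, and so $S_m\le(m\sum_\alpha|\xi_\alpha|)^2\le m^2N|\xi|^2$. If $N\mid m$, then
\[
 0\le N^2-S_m=\sum_{\alpha,\beta}\bigl(1-\cos m(\xi_\alpha-\xi_\beta)\bigr)\le m^2N|\xi|^2 .
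\]
In both cases the bound equals $2m^2V$.

(ii) Let $|y|=1$. Group the factors of $(qy;q)_\infty$ by the exponent of $q$ modulo $\ell$, and expand the logarithms. This gives
\begin{equation}
 \log(qy;q)_\infty=-\sum_{r=1}^\ell\sum_{m\ge1}\frac{(\omega^ry)^m}m\,\frac{e^{-rm\eps}}{1-e^{-\ell m\eps}}
 =-\frac{\Li_2(y^\ell)}{\ell^2\eps}-\Theta(y,\eps),
 \label{eq:logpoch}
\end{equation}
where
\[
 \Theta(y,\eps)=\sum_{r=1}^\ell\sum_{m\ge1}\frac{(\omega^ry)^m}m\,\varphi_r(m\eps),\qquad
 \varphi_r(t)=\frac{e^{-rt}}{1-e^{-\ell t}}-\frac1{\ell t}.
\]
Each $\varphi_r$ extends smoothly to $[0,\infty)$, is $O(1/(1+t))$, and has bounded variation. The decay gives $\Theta=O(\log(1/\eps))$ uniformly in $y$. On a compact set where $y^\ell\ne1$, the series $\sum_m(\omega^ry)^m/m$ converge uniformly. By summation by parts and bounded variation, the series for $\Theta$ then converges uniformly in $y$ and in $0\le\eps\le\frac12$. So $\Theta$ is bounded and jointly continuous there.

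The modular transformation of Dedekind's eta function gives
\begin{equation}
 |(q;q)_\infty|\sim\Bigl(\frac{2\pi}{\ell\eps}\Bigr)^{1/2}\exp\Bigl(-\frac{\pi^2}{6\ell^2\eps}\Bigr).
 \label{eq:eta}
\end{equation}
Combining~\eqref{eq:VLi}--\eqref{eq:eta}, we obtain
\begin{equation}
 |W_q(z)|=\frac{1+o(1)}{N!}\Bigl(\frac{2\pi}{\ell\eps}\Bigr)^{(N-1)/2}e^{-V(z^\ell)/(\ell^2\eps)}
 \prod_{\alpha\ne\beta}\bigl|(1-z_\alpha/z_\beta)\,e^{-\Theta(z_\alpha/z_\beta,\eps)}\bigr|,
 \label{eq:Wasym}
\end{equation}
with $o(1)$ independent of $z$. By (i), there is $V_0>0$ such that the points $z_\alpha^\ell$ stay uniformly apart when $V(z^\ell)\le V_0$. On that set the last product is bounded. Elsewhere its logarithm is at most $O(\log(1/\eps))$, which is at most $V(z^\ell)/(2\ell^2\eps)+O(1)$. This proves (ii).

(iii) For $q=e^{-\eps}$ the weight is nonnegative, and $V/\eps=\frac N2|\eta|^2$. The last product in~\eqref{eq:Wasym} is continuous at $(\xi,\eps)=(0,0)$, which gives the limit.
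\end{proof}

\section{Euler's product times a rational function}
\label{app:transfer}

The argument is the Euler--Maclaurin formula for periodic sequences~\cite{BS}, written out for the case we need.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Euler's theorem can be written as $(q;q)_\infty=\sum_{n\ge1}\chi(n)q^{(n^2-1)/24}$. Here $\chi(n)=1$ for $n\equiv\pm1$, $\chi(n)=-1$ for $n\equiv\pm5\pmod{12}$, and $\chi(n)=0$ otherwise. Decompose $R$ into a Laurent polynomial and multiples of $(1-q/\omega)^{-\mu}$, with $\omega$ a root of unity. The Laurent polynomial contributes $O(1)$. With $X=\sqrt{24P+1}$,
\begin{equation}
 [q^P]\,\frac{(q;q)_\infty}{(1-q/\omega)^\mu}
 =\omega^{-P}\sum_{0<n\le X}\chi_\omega(n)\binom{(X^2-n^2)/24+\mu-1}{\mu-1},
 \label{eq:riesz}
\end{equation}
where $\chi_\omega(n)=\chi(n)\omega^{(n^2-1)/24}$. This sequence is even and periodic, and it vanishes at $n=0$. Its mean is zero. Otherwise $(q;q)_\infty$ would grow like $\eps^{-1/2}$ at $q=\omega e^{-\eps}$, contrary to~\eqref{eq:eta}.

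It follows that $B_1^\omega(t)=\sum_{0<n\le t}\chi_\omega(n)$ extends to a periodic function that is odd away from its jumps. Its successive mean-zero primitives $B_s^\omega$ are bounded and have parity $(-1)^s$. For $\omega=1$ they are the functions $B_s$. Put $\phi(t)=(X^2-t^2)^r$. Repeated integration by parts gives
\[
 \sum_{0<n\le X}\chi_\omega(n)\phi(n)=\sum_{s=0}^{2r}(-1)^s\Bigl[\phi^{(s)}(t)\,B_{s+1}^\omega(t)\Bigr]_{t=0}^{t=X}.
\]
At $t=0$ every term vanishes: $\phi^{(s)}(0)=0$ for odd $s$, and $B_{s+1}^\omega(0)=0$ for even $s$. At $t=X$ we have $\phi^{(s)}=0$ for $s<r$, $\phi^{(r)}=r!\,(-2X)^r$, and $\phi^{(s)}=O(X^{2r-s})$ for $s>r$. The sum is therefore $r!\,(2X)^rB_{r+1}^\omega(X)+O(X^{r-1})$.

The binomial coefficient in~\eqref{eq:riesz} is a polynomial in $X^2-n^2$ of degree $\mu-1$, with leading coefficient $24^{1-\mu}/(\mu-1)!$. Hence~\eqref{eq:riesz} equals
\[
 \omega^{-P}(X/12)^{\mu-1}B_\mu^\omega(X)+O(X^{\mu-2}).
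\]
Every partial fraction except $C(1-q)^{-\nu}$ thus contributes $O(X^{\nu-2})$. The function $B_\nu$ is Lipschitz and $X=\sqrt{24P}+O(1/X)$, so we may replace $X$ by $\sqrt{24P}$ within the error. This proves the asymptotic formula.

For the zeros, note that $B_1(t+6)=-B_1(t)$, and hence $B_s(t+6)=-B_s(t)$ for all $s$. Together with parity, this shows that $B_\nu$ vanishes on $6\Z$ for odd $\nu$ and on $3+6\Z$ for even $\nu$. The function $B_2$ is nondecreasing on $[0,6]$ with slope $1$ on $(1,5)$, so these are its only zeros and they are simple. Suppose the same holds for $B_\nu$. Then $B_{\nu+1}$ has nonzero derivative between consecutive zeros of $B_\nu$, and it vanishes at their midpoint. That midpoint is its only zero on the closed interval, and it is simple. The claim follows by induction.
\end{proof}

\end{document}
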